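# Infinite-range correlations in a discrete stochastic model for traffic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary states of the Nagel–Schreckenberg cellular automaton for single-lane traffic. For maximum velocity 1 the 2-cluster approximation is known to be exact. For higher velocities it has been conjectured that no cluster size suffices, because the correlations become long-ranged. We prove this for every $v_{\max}\ge2$, every braking probability $0<p<1$ and every density $0<c<1$. The correlations have infinite range in the sense that the uniform mixing coefficient of the occupation numbers takes its maximal value at every distance. As a consequence the stationary state is neither a finite-dimensional matrix product state nor the equilibrium state of an Ising model with summable interactions. The closure error of the $n$-cluster approximation is positive for all $n$ and decays at most exponentially.

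## 1. Introduction

The cellular automaton of Nagel and Schreckenberg [1] is the standard minimal model of freeway traffic (see [2] for a review). Its analytical study goes back to [3] and to Schreckenberg, Schadschneider, Nagel and Ito [4]. They showed that for $v_{\max}=1$ the stationary state is given by the 2-cluster approximation and is equivalent to a nearest-neighbour Ising chain. For $v_{\max}=2$ they compared clusters of up to five sites with simulations. From this they inferred that no finite cluster size is exact and that long-range correlations are present.

Other schemes have been developed since. Car-oriented mean-field theory [5] and the elimination of Garden of Eden states [6] are both exact for $v_{\max}=1$, but deviate from simulations for $v_{\max}=2$ [7]. A recent refinement includes the velocity of the car ahead and is reported to be very accurate also at higher velocities [8]. Matrix products [9] solve the case $v_{\max}=1$ even with open boundaries [10,11]. These works test particular schemes of low order. To our knowledge the conjecture of [4] has remained unproved, and it has not been excluded that a larger cluster or a finite matrix product solves the model.

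Here we prove the conjecture for all $v_{\max}\ge2$ and extend it to these larger classes of states. The mechanism is that a car cannot come to a halt on an open road. A standing car with a long gap in front has therefore been standing for a long time, and has acted as a wall for the traffic behind it.

Tracing patterns backwards in time was used in [6] to identify forbidden configurations, and the approach of cars to a standing vehicle was studied in [12]. We also use two standard criteria. Conditional probabilities of Gibbs states are bounded away from zero [13] (see [14] for non-Gibbsian states of other automata), and those of hidden Markov chains span a space of finite dimension [15].

Sect. 2 defines the model and Sect. 3 collects the properties of standing cars. Sect. 4 contains the main result. In Sect. 5 we turn to cluster approximations, matrix products and car-oriented theories. App. A shows that the patterns we use do occur, App. B analyses the traffic behind a wall, and App. C rules out an equivalent Ising model.

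## 2. The model

Cars move to the right, either on a ring of $L$ sites with $N$ cars or on the infinite line. We write $V=v_{\max}$ and $q=1-p$. Unless stated otherwise, $V\ge2$ and $0<p<1$.

As in the cluster calculations of [4], we observe the system just after acceleration. A site is then empty ($\sigma=0$) or holds a car with velocity $\sigma\in\{1,\dots,V\}$. The gap $g$ of a car is the number of empty sites up to the next car, which we call its leader. All cars are updated in parallel:

1. **Slowing down:** the velocity is reduced to $\min(\sigma,g)$.
2. **Randomization:** an independent coin gives $\xi=1$ ("braking") with probability $p$ and $\xi=0$ otherwise. The velocity becomes $u=\max\{\min(\sigma,g)-\xi,\,0\}$.
3. **Car motion:** the car advances $u$ sites.
4. **Acceleration:** the new velocity is $\sigma=\min(u+1,V)$.

A car with $\sigma=1$ is called *standing*. Since $V\ge2$, a car is standing exactly when it did not move in the previous step. The rules have four immediate consequences.

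- **(a)** A car advances at most $V-\xi$ sites.
- **(b)** The new gap of a car is at most $g+V$, and at least the distance just covered by its leader.
- **(c)** A car with $g\ge2$ stays in place if and only if it is standing and brakes.
- **(d)** Given the initial configuration, the motion of a car during $T$ steps depends only on its own coins and those of the $T-1$ cars ahead.

A *stationary state* $P$ is a translation-invariant probability distribution preserved by the update. We write $P(w)$ for the probability of a word $w$ on consecutive sites. The symbol $\bullet$ stands for a car of any velocity, and powers denote repetition.

On the line, translation invariance implies that almost every configuration is empty, full, or *mixed*. Mixed means that there are infinitely many cars and empty sites in both directions. The update preserves each of the three types. We consider only states in which mixed configurations have positive probability, which is equivalent to $P(\bullet0)>0$. Neither uniqueness nor ergodicity is assumed.

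This includes every thermodynamic limit of rings with $N/L\to c\in(0,1)$. Such limits are stationary because the update is local. To see that $P(\bullet0)>0$, note that for $V=1$ the positions follow the monotone rule $x_i\to\min(x_i+1-\xi,\;x_{i+1}-1)$. For $V\ge2$ the new position is at least this value. Using the same coins, the flow is therefore at least the flow for $V=1$, which has a positive limit [4]. On the other hand, the flow is at most $VP(\bullet0)$.

## 3. Standing cars

Standing cars can be found in every arrangement. In App. A we show that on the line any word $w$ in the letters 0 and 1, with $k$ cars and length $\ell$, satisfies

$$P(w)\ \ge\ C_k^{-\ell}>0. \tag{3.1}$$

The constant $C_k$ depends on $k$ and on the state. On a ring with $N\ge2$ the compact jam $1^N0^{L-N}$ has positive probability.

Some arrangements are very rare. Let $a_k=P\big((100)^{k-1}1\big)$ be the probability of a row of $k$ standing cars with gaps 2. One step earlier these cars occupied the same sites. By (c), the rear $k-1$ of them were standing and braked. Hence $a_k\le p^{k-1}a_{k-1}$, and on the line as well as on rings

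$$a_k\ \le\ p^{k(k-1)/2}. \tag{3.2}$$

Other arrangements reveal the past. Consider the event

$$B_M=\{\text{sites }-1,0\text{ are occupied and sites }1,\dots,M\text{ are empty}\}, \tag{3.3}$$

which involves occupation numbers only. We claim that on $B_M$ the car at site 0 has not moved during the last

$$T=\lfloor M/V\rfloor \tag{3.4}$$

steps. It did not move in the last step, by (b), because its follower has gap 0. Suppose that it did not move in the last $s<T$ steps. By (b), its gap $s$ steps ago was at least $M-sV\ge2$. By (c) it was standing at that time, so it did not move in the step before either. The claim follows by induction.

## 4. Long-range correlations

We ask how $B_M$ affects the road behind it. As a probe we use the pair $\bullet0$, which marks a car that is able to move.

### 4.1 $v_{\max}=1$

The exact state of [4] is a two-state Markov chain along the road, with

$$P(\bullet0)=\frac{1-\sqrt{1-4qc(1-c)}}{2q}. \tag{4.1}$$

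The second eigenvalue of its transition matrix is $\lambda=1-P(\bullet0)/[c(1-c)]$, and $|\lambda|<1$. Conditioned on $B_M$, the sites behind do not depend on $M$ at all, and

$$P(\bullet0\text{ on sites }-r-1,-r\mid B_M)=P(\bullet0)+O(|\lambda|^r). \tag{4.2}$$

### 4.2 $v_{\max}\ge2$

For $R\ge3$ let $E_R$ be the event that no pair $\bullet0$ lies on the sites $-R,\dots,-2$. On $B_M\cap E_R$ these sites contain nothing but a compact jam attached to the car at $-1$, and empty road behind it. The main result is the following.

*For every $R\ge3$ and $\varepsilon>0$ there is an $M_0$, depending only on $R,\varepsilon,V,p$, such that*

$$P(E_R\mid B_M)\ \ge\ 1-\varepsilon\qquad\text{for all }M\ge M_0. \tag{4.3}$$

*This holds in every stationary state on the line, and on every ring with $N>M+R$ and $L-N\ge M$.*

To prove it, note first that $P(B_M)>0$ by Sect. 3. Start the system in the state $P$ at time 0 and observe it at the time $T$ of (3.4). By Sect. 3 we have $B_M=G\cap D$, where

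- $G$ is the event that a car occupies site 0 at time 0, does not move until time $T$, and then has a gap of at least $M$;
- $D$ is the event that site $-1$ is occupied at time $T$.

By (d), $G$ is determined by the initial configuration and the coins of this car and the $T$ cars ahead. Only its first $R$ followers can occupy the sites $-R,\dots,-1$. Their coins are independent of those that determine $G$. On a ring this is ensured by $N>M+R$.

On $G$ the followers therefore move as they would behind a fixed wall at site 0. Denote this dynamics by $P_{\rm wall}$. In App. B we prove that, for large $T$ and *every* initial configuration,

$$P_{\rm wall}(E_R^c\cap D)\ \le\ \varepsilon\,P_{\rm wall}(D). \tag{4.4}$$

Multiplying by the indicator of $G$ and averaging gives $P(E_R^c\cap B_M)\le\varepsilon P(B_M)$, which is (4.3).

In place of (4.2) we thus find, on the line,

$$\lim_{M\to\infty}P(\bullet0\text{ on sites }-r-1,-r\mid B_M)=0\qquad\text{for every }r\ge2, \tag{4.5}$$

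although $P(\bullet0)>0$. The effect of $B_M$ does not weaken with distance. Since (4.3) also holds on rings with fixed $N$, it is not caused by a mixture of states with different densities.

The dependence is in fact maximal. The uniform mixing coefficient [16], with the conditioning placed on the traffic ahead, is

$$\varphi(r)=\sup_{F,B}\,\big|P(F\mid B)-P(F)\big|.$$

Here $F$ and $B$ depend on the occupation numbers of the sites $\le-r-1$ and $\ge-1$, respectively, and $P(B)>0$. For $V=1$ it decays exponentially. For $V\ge2$,

$$\varphi(r)=1\qquad\text{for all }r\ge1. \tag{4.6}$$

To see this, let $F_R$ be the event that no pair $\bullet0$ lies on the sites $-R,\dots,-r-1$, so that $F_R\supset E_R$. As $R\to\infty$ it decreases to an event $F_\infty$. Up to a null set, $F_\infty$ says that the road is empty or full, so $P(F_\infty\mid B_M)=0$. Now choose in turn

- $R$ with $P(F_R\setminus F_\infty)<\varepsilon$,
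- $M$ with $P(F_R\mid B_M)>1-\varepsilon$, using (4.3),
- $R'>R$ with $P(F_{R'}\mid B_M)<\varepsilon$.

Then $F=F_R\setminus F_{R'}$ has $P(F)<\varepsilon$ and $P(F\mid B_M)>1-2\varepsilon$. This proves (4.6).

## 5. Improved mean-field theories

### 5.1 The $n$-cluster approximation

The master equation for $n$ sites involves words of length $m=n+2V$. The $n$-cluster approximation [4] closes it by replacing their probabilities with

$$P^{(n)}(\sigma_1\dots\sigma_m)=P(\sigma_1\dots\sigma_n)\prod_{j=n+1}^{m}\frac{P(\sigma_{j-n+1}\dots\sigma_j)}{P(\sigma_{j-n+1}\dots\sigma_{j-1})}, \tag{5.1}$$

where $0/0=0$. This is a Markov chain of order $n-1$. For a stationary state on the line we measure the error of the closure by

$$\Delta_n=\sum_{|w|=n+2V}\big|P(w)-P^{(n)}(w)\big|.$$

For $V=1$ one has $\Delta_2=0$. *For $V\ge2$ there is a constant $C$, depending on the state, such that*

$$\Delta_n\ \ge\ C^{-n}>0\qquad\text{for all }n\ge1. \tag{5.2}$$

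For a word $z=z_1z_2z_3$, let $\kappa(z)$ be the probability that its first site holds a car which does not move in the next step. This probability is determined by $z$. Take $y=10^j$ with $j\ge2$. The word $y1$ can arise only if both of its cars stay in place, so (c) gives the exact relation

$$P(y1)=p\sum_zP(yz)\,\kappa(z). \tag{5.3}$$

Now require in addition an empty site behind $y$. That site was also empty one step earlier, because a car on it would have been blocked. Moreover no car may enter it. From the word $10y11$ a car does enter, while the two cars of $y1$ stay, with probability $pq$. Hence

$$P(0y1)\ \le\ p\sum_zP(0yz)\,\kappa(z)-pq\,P(10y11). \tag{5.4}$$

Put $\vartheta=P(0y)/P(y)\le1$ and $\rho(z)=P(0yz)-\vartheta P(yz)$. Combining (5.3) and (5.4), we get

$$\sum_z|\rho(z)|\ \ge\ \sum_z\rho(z)\,\big[p\,\kappa(z)-\delta_{z_1,1}\big]\ \ge\ pq\,P(10y11). \tag{5.5}$$

For $n\ge4$ choose $|y|=n-1$. Then $0yz$ has $n+3\le n+2V$ letters, and (5.1) gives $P^{(n)}(0yz)=\vartheta P^{(n)}(yz)$. The left side of (5.5) is therefore at most $2\Delta_n$. The word $10y11$ has four cars, so by (3.1)

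$$\Delta_n\ \ge\ \tfrac12\,pq\,C_4^{-n-3}.$$

It remains to show that $\Delta_n>0$ for $n\le3$. We use $P(20)\ge qP(100)>0$.

- For $n=3$ take $y=100$. If $\Delta_3=0$, words of seven letters follow a Markov chain of order 2. Then $\rho\equiv0$, which contradicts (5.5) and (3.1).
- For $n=2$ we use (5.3) with $y=100$, together with the analogous relation $P(101)=p\sum_zP(\bullet0z)\kappa(z)$. If $\Delta_2=0$, the law of $z$ after an empty site is the same in both. Dividing the two relations gives $P(10)=P(\bullet0)$, which contradicts $P(20)>0$.
- For $n=1$, property (b) gives $P(\bullet2)=0$, whereas $P(\bullet)P(2)>0$.

This proves (5.2).

### 5.2 Matrix product states

A translation-invariant state $Q$ on the line is a matrix product state of dimension $d$ if

$$Q(\sigma_1\dots\sigma_m)=\langle\alpha|A_{\sigma_1}\cdots A_{\sigma_m}|\beta\rangle \tag{5.6}$$

for all words, with complex $d\times d$ matrices $A_\sigma$. This class contains every $n$-cluster state and every hidden Markov chain with finitely many states. With $A_\bullet=\sum_{\sigma\ge1}A_\sigma$, the occupation numbers inherit the form (5.6).

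*No stationary state has this form with finite $d$, even if only its occupation numbers are to be reproduced.*

Let $Q$ be any state whose occupation numbers have the form (5.6). If $Q(B_M)=0$ for some $M$, it is not stationary, by (3.1). Otherwise let $Q_M$ be the law of the occupation numbers on the sites $\le-2$, conditioned on $B_M$. It depends linearly on the vector

$$A_\bullet^2A_0^M|\beta\rangle/Q(B_M)\ \in\ \mathbb C^d.$$

The $Q_M$ therefore span a space of finite dimension. Choose a basis $Q_{M_1},\dots,Q_{M_e}$ among them. Every $Q_M$ has total variation norm 1, so its coefficients in this basis are bounded by a constant $K$. Thus

$$Q_M(E_R)\ \le\ K\sum_{i=1}^{e}Q_{M_i}(E_R).$$

Each term on the right tends to zero as $R\to\infty$, because $Q$ is translation invariant and $B_{M_i}$ excludes the empty and the full road. Comparing with (4.3),

$$\lim_{R\to\infty}\ \sup_M\,Q(E_R\mid B_M)=0,\qquad\text{whereas}\qquad\lim_{M\to\infty}P(E_R\mid B_M)=1\ \text{ for every }R. \tag{5.7}$$

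Hence $Q\ne P$. More strongly, however large $d$ is, some conditional probability of $Q$ is wrong by an amount arbitrarily close to 1.

### 5.3 Car-oriented theories and finite rings

Two further forms of solution are excluded by (3.2). We use an elementary fact. If a sequence eventually obeys a linear recurrence with constant coefficients and decays faster than every exponential, then it eventually vanishes. Indeed its generating function is both rational and entire, and hence a polynomial.

Car-oriented theories [5,8] describe the pairs (velocity, gap) of successive cars as independent variables or as a Markov chain. Let $h_k$ be the probability that $k$ successive cars are standing and have gap 2. In a Markov chain of any finite order, $h_k$ is eventually geometric. In a finite matrix product over cars it obeys a linear recurrence. In a stationary state of density $c$, however, $h_k=P\big((100)^k\bullet\big)/c$, so that

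$$0<h_k\le p^{k(k-1)/2}/c$$

by (3.1) and (3.2). *No car-oriented theory of finite order is exact.*

For $V=1$ the solution of [4] holds on every ring and can be written as

$$P(\sigma_1\dots\sigma_L)=Z_{L,N}^{-1}\,{\rm Tr}\,\big(A_{\sigma_1}\cdots A_{\sigma_L}\big) \tag{5.8}$$

with $2\times2$ matrices. *For $V\ge2$ there are no finite matrices such that (5.8) is stationary for all $L$ and $N$.*

Suppose there were. On the ring with $L=4k+2$ and $N=k+1$, the configuration $(100)^k\,2\,0^{k+1}$ has positive probability (App. A). Hence

$$f_k={\rm Tr}\,\big[(A_1A_0^2)^kA_2A_0^{k+1}\big]\ne0\qquad\text{for all }k\ge1.$$

This sequence obeys a linear recurrence, since it comes from iterating the linear map $Y\mapsto A_1A_0^2\,YA_0$. Also $|Z_{L,N}|\le d\,(\sum_\sigma\|A_\sigma\|)^L$, so by (3.2) it decays faster than every exponential. This is a contradiction.

## 6. Conclusions

The difference between $v_{\max}=1$ and $v_{\max}\ge2$ conjectured in [4] holds at all densities and all $0<p<1$. For $v_{\max}=1$ the stationary state is a Markov chain. For higher velocities the configuration records how long a car has been standing, and this produces conditional correlations of infinite range. No cluster theory, car-oriented theory or matrix product of finite order reproduces the stationary state.

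The events $B_M$ are rare. Our results are therefore compatible with the good accuracy of small clusters for the flow [4,7], and with the finite correlation length found in simulations [17]. We have not determined the decay of the ordinary density correlation function or obtained a formula for the flow. Nor do we exclude that an approximation gives the correct value of a single observable. A matrix product solution remains possible, but it must be of infinite dimension.

## Appendix A: Configurations with positive probability

We prove (3.1) by prescribing finitely many coins. By stationarity and translation invariance, a word that can be produced in this way from an event of positive probability has positive probability itself. On the line we may condition on mixed configurations.

**A standing car.** Let $u_0$ be the smallest distance that a car covers in one step with positive probability, and suppose that $u_0\ge1$. Then almost surely every car has $\min(\sigma,g)\ge u_0+1$, since otherwise braking would give a smaller distance. So a car that does not brake advances at least $u_0+1$ sites.

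A car that has just advanced $u_0$ sites has $\sigma\le u_0+1$. As long as it brakes, it advances at most $u_0$ sites per step. Let it brake repeatedly while its follower does not. The gap between them then shrinks in every step and becomes negative, which is impossible. Hence $u_0=0$, and standing cars occur. The same argument applies on a ring with $N\ge2$.

**A compact jam.** By (b), the leader of a standing car with gap 0 is also standing. Passing to the front of the block, we find a standing car with $g\ge1$. Let it brake in every step, so that it stays in place. Let its first $k+1$ followers never brake. After finitely many steps they stand directly behind it, so $P(1^{k+2}0)>0$. On a ring the same procedure gives $1^N0^{L-N}$.

**An empty stretch.** Let $J$ be the event that $1^{k+2}0$ is present at time 0, with its front car at site 0. Let $I_t$ be the number of cars that cross from the sites $\le0$ to the sites $\ge1$ in $t$ steps.

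By the ergodic theorem, $I_t/t$ converges to the conditional expectation of $I_1$ given the time-invariant events. This limit is almost surely positive on $\{I_1=1\}$. The event $J\cap\{I_1=1\}$ has probability $qP(J)>0$.

Let $X_t$ be the position of the first car that starts to the right of site 0. All cars that have crossed are behind it, so $X_t>I_t$. Hence there is a $\delta>0$ with

$$P(J\cap\{X_t>\delta t\})\ge\delta\qquad\text{for all large }t.$$

By (d), this event is independent of the coins of the car at site 0. Letting that car brake for $t=\lceil m/\delta\rceil$ steps, we obtain for large $m$

$$P(1^{k+2}0^m)\ \ge\ \delta\,p^{\lceil m/\delta\rceil}. \tag{A.1}$$

The left side decreases with $m$, so it has an exponential lower bound for all $m\ge1$.

**Parking the cars.** Let the word $w$ have its cars at the sites $b_1<\dots<b_k$ in $\{1,\dots,\ell\}$. Put $b_{k+1}=\infty$ and $m=\ell+2k+1$. Start from $1^{k+2}0^m$, with car $j$ at site $j-k-1$ for $0\le j\le k+1$. Keep car 0 in place, and for $0\le t\le m$ prescribe

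$$x_j(t)=\min\big\{\max\{j-k-1,\ t-2(k+1-j)\},\ b_j\big\},\qquad1\le j\le k+1. \tag{A.2}$$

The cars thus leave the jam one after another, drive at velocity 1, and halt at their targets.

This motion can be realized by a choice of coins. All these cars have $\sigma\le2$ throughout. Such a car can advance exactly one site if $g\ge1$, and it can stay if $\sigma=1$ or $g\le1$. We check the three cases.

- When car $j\le k$ has to move, $x_j(t)<b_j$. Then $x_{j+1}(t)=\min\{x_j(t)+2,\,b_{j+1}\}=x_j(t)+2$, so its gap is 1. Car $k+1$ drives into the empty stretch.
- On arrival at $b_j$ the gap of car $j$ is at most 1, so it can halt.
- Before its departure and after halting a car is standing, so it can stay.

At time $m$ the sites $1,\dots,\ell$ show $w$. We have prescribed $(k+2)m$ coins, and $m\le4\ell$. Together with (A.1) this gives (3.1).

On the ring with $L=4k+2$ and $N=k+1$, start from the compact jam and use (A.2) without car 0, with $b_j=3j-2$ for $j\le k$. Seen from car $k+1$, car 1 is never at a site below $L-k=3k+2$. So car $k+1$ can drive until time $3k+1$. The configuration at that time is $(100)^k\,2\,0^{k+1}$.

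## Appendix B: Traffic behind a wall

We prove (4.4). A wall occupies site 0, and the cars behind it are numbered $1,2,\dots$ from the front. Car $i$ is *docked* when it is at site $-i$, where it then remains. In this appendix $P$ means $P_{\rm wall}$, and $\bar v=V-p$.

**One car.** Let car 1 start with gap $g$ and any velocity, and let $\tau$ be its docking time. Until it docks, it advances in every step without braking. Hence $\tau<\infty$ almost surely.

As long as its gap is at least $V$, the car advances $\sigma-\xi$ sites. Its velocity $\sigma$ grows by one in each step without braking, until it reaches $V$ and stays there. An unobstructed car therefore covers

$$Vt-\sum_{s\le t}\xi_s-Z_t$$

sites in $t$ steps, where $Z_t\ge0$ increases to an almost surely finite limit. Once the gap is below $V$, at most $V$ further steps without braking are needed to dock. The central limit theorem for $\sum\xi_s$ thus gives, for each initial velocity,

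$$\frac{\tau-g/\bar v}{\sqrt g}\ \Longrightarrow\ \mathcal N\big(0,\ pq/\bar v^{3}\big)\qquad(g\to\infty). \tag{B.1}$$

For fixed $a$ and $K>0$ it follows that

$$\lim_{T\to\infty}\ \sup_{g,\sigma}P(|\tau-T|\le a)=0, \tag{B.2}$$

$$\liminf_{T\to\infty}\ \ \inf_{\sigma,\ g\le\bar vT+K\sqrt T}P(\tau\le T)>0. \tag{B.3}$$

It is enough to check these along sequences $T\to\infty$ on which $g$ is either bounded or tends to infinity. In the first case both follow from $\tau<\infty$. In the second case (B.2) holds because the limit law in (B.1) is continuous, and (B.3) holds because $(T-g/\bar v)/\sqrt g\ge-K\bar v^{-3/2}$.

A car on the sites $-R,\dots,-1$ docks within $a$ further steps, except with a probability that tends to zero as $a\to\infty$. Combining this with (B.2), we find for fixed $R$ and $S$

$$\sup_{g,\sigma}P\big(\tau>T-S\ \text{ and car 1 is at a site}\ge-R\text{ at time }T\big)\ \longrightarrow\ 0. \tag{B.4}$$

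**Several cars.** Let $e_k(T)$ be the supremum, over all initial configurations, of the probability that at time $T$ one of the first $k$ cars is on the sites $-R,\dots,-1$ without being docked. We show by induction that $e_k(T)\to0$, starting from $e_0=0$.

Fix $S$. Outside the event in (B.4) there are two possibilities. Either car 1 is to the left of $-R$ at time $T$, and then so are all the others. Or it has docked by time $T-S$, and then it is a wall for the other cars during the last $S$ steps. The Markov property at time $T-S$ gives

$$\limsup_{T\to\infty}e_k(T)\ \le\ e_{k-1}(S).$$

Letting $S\to\infty$ completes the induction.

Only the first $R$ cars can reach the sites $-R,\dots,-1$. If all cars on these sites are docked, $E_R$ holds. Hence, uniformly in the initial configuration,

$$P(E_R^c)\ \le\ e_R(T)\ \longrightarrow\ 0. \tag{B.5}$$

**Conditioning on the first car.** The event $D=\{\tau\le T\}$ may be very unlikely, so (B.5) does not yet imply (4.4). Assume $P(D)>0$, fix $K$, and distinguish two cases.

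If $g\le\bar vT+K\sqrt T$, then $P(D)$ is bounded below by (B.3). So $P(E_R^c\mid D)\to0$ uniformly, by (B.5).

If $g>\bar vT+K\sqrt T$, we look at car 2. The event $E_R^c\cap D$ requires it to reach a site $\ge-R$. For large $T$ it must then cover at least $\bar vT+\frac12K\sqrt T$ sites. By (a), it can brake at most $pT-\frac12K\sqrt T$ times. Chebyshev's inequality bounds the probability of this by $4pq/K^2$. The coins of car 2 are independent of $D$, which depends only on car 1. Hence $P(E_R^c\mid D)\le4pq/K^2$.

Choosing first $K$ and then $T$ large proves (4.4).

## Appendix C: Absence of an equivalent Ising model

Suppose that the occupation numbers of a stationary state on the line form a Gibbs state for a Hamiltonian $H=\sum_X\Phi_X$. We allow couplings $\Phi_X$ among arbitrary finite sets $X$ of sites, and require only absolute summability:

$$K=\sup_j\sum_{X\ni j}\max|\Phi_X|<\infty.$$

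The terms involving the sites $-3$ and $-2$ then contribute at most $2K$ in absolute value. Whatever the other sites contain, each of the four configurations of this pair has conditional probability at least $e^{-4K}/4$. In particular,

$$P(\bullet0\text{ on sites }-3,-2\mid B_M)\ \ge\ \tfrac14e^{-4K}\qquad\text{for all }M.$$

This contradicts (4.5). The Ising representation found in [4] for $v_{\max}=1$ therefore has no counterpart for $v_{\max}\ge2$. Forbidden configurations are not the cause, since by (3.1) every finite pattern of occupation numbers occurs.
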